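\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{The Exponential Complexity of\\ Two-Player Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Vertex enumeration lists the Nash equilibria of a nondegenerate $n\times n$ game in time about $2.598^n$. We show that under the Strong Exponential Time Hypothesis, even deciding whether the equilibrium is unique cannot be done in time $2.414^n$. More generally, the base of the running time is at least the growth rate of the maximum number of equilibria, and vertex enumeration can be improved by an exponential factor if and only if this rate is below the one given by the Upper Bound Theorem. We also obtain tight bounds in three settings: $2^n$ for symmetric games and linear complementarity, $(3\sqrt3/2)^n$ for recognizing degenerate games, and $n^{k/2}$ for unbalanced $k\times n$ games.
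\end{abstract}

\section{Introduction}

The Nash equilibrium is the standard prediction for the outcome of a game, and two-player (bimatrix) games are the simplest setting in which it is hard to compute. Finding one equilibrium is PPAD-complete~\cite{CDT,DGP}. Often one equilibrium is not enough, since the game may have others that predict something quite different. Gilboa and Zemel~\cite{GZ} proved that the natural questions about the set of equilibria are NP-hard. We refer to the following four as the \emph{selection problems}.
\begin{enumerate}[(a)]
\item Does the game have more than one equilibrium?
\item Is there an equilibrium in which a given row is played?
\item Is there an equilibrium in which a given row is not played?
\item Is there an equilibrium in which both payoffs reach a given value?
\end{enumerate}

Exact algorithms for these problems rely on exhaustive search. Trying all pairs of supports in an $n\times n$ game takes about $4^n$ steps. It is faster to enumerate the vertices of a polytope associated with the game, an approach that goes back to Mangasarian~\cite{Man}. McMullen's Upper Bound Theorem~\cite{McM} then gives the following bound, which to our knowledge is still the best one. Throughout, $\mu:=3\sqrt3/2\approx2.598$, and $O^*$ hides factors polynomial in the input length.

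\begin{theorem}[\cite{AF,ARSS,McM}]\label{thm:enum}
In $O^*(\mu^n)$ time one can list all equilibria of a nondegenerate $n\times n$ game, and solve the selection problems in any $n\times n$ game.
\end{theorem}

For listing, there is an obvious obstacle to doing much better. Let $E(n)$ be the maximum number of equilibria of a nondegenerate $n\times n$ game, and let $\nu:=\lim_{n\to\infty}E(n)^{1/n}$. The value of $\nu$ is unknown; see~\cite{ITS} for a recent account.

\begin{theorem}[\cite{Kei,vS}]\label{thm:count}
$2.414<1+\sqrt2\le\nu\le\mu$.
\end{theorem}

This obstacle says nothing about the selection problems, whose output is one bit. Can they be solved much faster than by exhaustive search? Hermelin, Huang, Kratsch, and Wahlstr\"om~\cite{HHKW} asked the analogous question for equilibria of small support, and showed that suitably parameterized sparse, unbalanced, and locally bounded treewidth games allow fixed-parameter algorithms. For \emph{approximate} equilibria, quasi-polynomial lower bounds are known~\cite{BKW,Gol,Rub}. For exact equilibria of general games, the reduction of Conitzer and Sandholm~\cite{CS} rules out $2^{o(n)}$ time under the Exponential Time Hypothesis, but we are not aware of any lower bound with an explicit base. The difficulty is that such reductions spend several strategies on each variable and one on each clause, whereas a base above $2$ requires fewer strategies than variables.

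Our reduction spends no strategies on clauses. It takes many copies of one fixed game with a large number of equilibria, and lets the equilibrium played in each copy stand for an assignment to a group of variables. The copies are coupled by a deformed product of polytopes, in the sense of Klee and Minty and of Amenta and Ziegler~\cite{AZ}. This leaves the combinatorics of the equilibria unchanged, but moves them so that a single linear function reveals whether all clauses are satisfied. Three more strategies per player suffice to test this function. Our main result is that, under the Strong Exponential Time Hypothesis (SETH), selection needs at least as much time as it takes to write down the longest possible list of equilibria.

\begin{theorem}\label{thm:main}
Assume SETH, and let $\beta<\nu$. None of the selection problems can be solved in $O^*(\beta^n)$ time, even in nondegenerate $n\times n$ games. In particular, none can be solved in $O^*(2.414^n)$ time.
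\end{theorem}

Thus the exponent in Theorem~\ref{thm:enum} can be lowered by at most $8\%$. Whether it can be lowered at all turns out to be a purely combinatorial question.

\begin{theorem}\label{thm:converse}
If $\nu<\mu$, then for some $\beta<\mu$ a randomized algorithm lists all equilibria of a nondegenerate $n\times n$ game in $O^*(\beta^n)$ time. Hence, under SETH, a selection problem for nondegenerate games can be solved in $O^*(\beta^n)$ time for some $\beta<\mu$ if and only if $\nu<\mu$.
\end{theorem}

In three other settings we determine the exponent exactly. The first is that of symmetric games and the \emph{linear complementarity problem} (LCP) of order $n$: given $M\in\mathbb{Q}^{n\times n}$ and $c\in\mathbb{Q}^n$, is there $z\ge0$ with $Mz+c\ge0$ and $z^T(Mz+c)=0$? This problem is NP-complete~\cite{Chung}. We show that trying all supports is optimal.

\begin{theorem}\label{thm:symmetric}
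The LCP of order $n$, and the problem of deciding whether a symmetric $n\times n$ game has more than one symmetric equilibrium, can be solved in $O^*(2^n)$ time. Under SETH, neither can be solved in $O^*(\beta^n)$ time with $\beta<2$.
\end{theorem}

The second setting is that of degenerate games. Recognizing them is NP-complete~\cite{Du}, as is recognizing degenerate polytopes~\cite{CKM}; for polytopes of fixed dimension, Erickson~\cite{Eri} proved lower bounds on the number of sidedness queries. Here vertex enumeration is optimal, whatever the value of $\nu$.

\begin{theorem}\label{thm:degenerate}
Given an $n\times n$ game and an integer $k$, each of the following can be decided in $O^*(\mu^n)$ time but, under SETH, not in $O^*(\beta^n)$ time with $\beta<\mu$:
\begin{enumerate}[(i)]
\item whether the game is degenerate;
\item whether it has an equilibrium that uses at most $k$ rows and more than $k$ columns.
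\end{enumerate}
\end{theorem}

The third setting is that of unbalanced games, in which the row player has only $k$ strategies. Hermelin et al.~\cite{HHKW} find an equilibrium in $\ell^{O(k^2)}n^{O(1)}$ time if the row player has $\ell$ different payoff values. For selection, we find the optimal exponent of $n$.

\begin{theorem}\label{thm:unbalanced}
The selection problems in $k\times n$ games, $k\le n$, can be solved in $O^*(n^{k/2})$ time. Under SETH, for no $\varepsilon>0$ is there an algorithm that solves one of them in $O^*(n^{(1/2-\varepsilon)k})$ time for all $k$ and $n$, even in nondegenerate games.
\end{theorem}

We do not determine $\nu$, so a gap remains between Theorems~\ref{thm:enum} and~\ref{thm:main}. Our lower bounds also do not apply to finding an arbitrary equilibrium, which is not NP-hard unless NP $=$ coNP~\cite{MP}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:nondeg} develops the reduction and proves Theorems~\ref{thm:main} and~\ref{thm:converse}. Sections~\ref{sec:sym}, \ref{sec:deg}, and~\ref{sec:unb} prove the lower bounds for symmetric, degenerate, and unbalanced games. The matching upper bounds are standard, and are recalled in the appendix.

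\section{Preliminaries}\label{sec:prelim}

A game is a pair $(A,B)$ of rational $n_1\times n_2$ matrices, the payoffs of the row and the column player. It is \emph{symmetric} if $B=A^T$. It is \emph{nondegenerate} if no mixed strategy has more pure best responses than the size of its support. Adding a constant to a column of $A$ or to a row of $B$ changes no best responses. With the game we associate
\[
P:=\{x\in\R^{n_1}: x\ge0,\ B^Tx\le\one\},\qquad
Q:=\{y\in\R^{n_2}: y\ge0,\ Ay\le\one\}.
\]
The game is \emph{bounded} if $P$ and $Q$ are bounded. Any game can be made bounded by adding a constant to all payoffs.

The rows and columns of the game serve as \emph{labels}. A point $x\in P$ has the row label $i$ if $x_i=0$, and the column label $j$ if $(B^Tx)_j=1$. A point $y\in Q$ has the row label $i$ if $(Ay)_i=1$, and the column label $j$ if $y_j=0$. We write $L(x)$ and $L(y)$ for the sets of labels. The pair $(x,y)$ is \emph{complete} if every label lies in $L(x)\cup L(y)$. We call $P$ or $Q$ \emph{simple} if none of its points has more labels than its dimension. The vertices are then exactly the points with that many labels, and each vertex is determined by its labels.

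\begin{lemma}[{see \cite[Section~3]{ITS}}]\label{lem:labels}
In a bounded game, the Nash equilibria are, up to scaling $x$ and $y$, the complete pairs other than $(0,0)$. In such a pair both $x$ and $y$ are nonzero. The game is nondegenerate if and only if $P$ and $Q$ are simple. In that case a complete pair consists of two vertices, each of which determines the other.
\end{lemma}

We identify equilibria with these pairs, and call $x$ an \emph{equilibrium vertex} when the game is nondegenerate. Placing two bounded games on the diagonal of a block matrix multiplies their polytopes, and hence their numbers of complete pairs. So $E(n)+1$ is supermultiplicative. By Fekete's lemma the limit $\nu$ exists, and
\begin{equation}\label{eq:fekete}
E(n)+1\le\nu^n\quad\text{for all }n.
\end{equation}

The Upper Bound Theorem~\cite{McM} implies that a $k$-dimensional polytope with at most $n+k$ facets has at most $2\binom{n+\lfloor k/2\rfloor}{\lfloor k/2\rfloor}$ vertices. For $k=n$ this is $O(\mu^n)$. The dual cyclic $n$-polytope with $2n$ facets is simple, can be chosen rational, and has $\Theta(\mu^n/\sqrt n)$ vertices.

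SETH~\cite{IP} states that for every $\eta>0$ there is $q$ such that no bounded-error randomized algorithm decides $q$-SAT on $v$ variables in $O^*(2^{(1-\eta)v})$ time. A \emph{$(q,C)$-formula} is a CNF formula whose clauses have between $1$ and $q$ literals, and in which each variable occurs in at most $C$ clauses. The Sparsification Lemma has the following standard consequence.

\begin{lemma}[\cite{CIP,IPZ}]\label{lem:seth}
Suppose there is $\eta>0$ such that, for all constants $q$ and $C$, satisfiability of $(q,C)$-formulas on $v$ variables can be decided in $O^*(2^{(1-\eta)v})$ time. Then SETH is false.
\end{lemma}

\section{Nondegenerate Games}\label{sec:nondeg}

This section proves Theorem~\ref{thm:main} in three steps. We first couple small polytopes so that a linear function evaluates a sum over the paths of a graph. We then choose the graph so that this sum determines whether a formula is satisfied. Finally, we add strategies that remove the equilibria at which the sum has the wrong value.

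\begin{definition}\label{def:coupling}
Consider a directed acyclic graph on $[r]=\{1,\dots,r\}$, whose nodes we call blocks. Each block $b$ has a bounded polytope $P_b=\{\xi\ge0:B_b^T\xi\le\one\}$, a vector $w_b\ge0$, and numbers $\theta_b\ge0$ and $\sigma_b,\tau_b>0$. Each arc $a\to b$ has a weight $W_{ab}>0$. For a tuple of vectors $x=(x_1,\dots,x_r)$ put
\[
z_b:=w_b^Tx_b,\qquad
\lambda_b:=\sigma_b-\theta_bz_b+\sum_{a\to b}W_{ab}z_a,\qquad
\Phi(x):=\sum_b\tau_bz_b .
\]
The \emph{coupling} of the $P_b$ is $P:=\{x\ge0: B_b^Tx_b\le\lambda_b\one\text{ for all }b\}$, and the linear function $\Phi$ is its \emph{output}.
\end{definition}

After moving the variables to the left and dividing by $\sigma_b$, the inequalities of $P$ take the form $B^Tx\le\one$. So $P$ is the polyhedron of a payoff matrix $B$, whose rows and columns are those of the $B_b$. We define the \emph{gain} of a point $\xi\in P_b$ as
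\[
g_b(\xi):=\frac{w_b^T\xi}{1+\theta_b\,w_b^T\xi}.
\]
Paths below are directed, and may consist of a single block.

\begin{lemma}\label{lem:coupling}
All $\lambda_b$ are positive on $P$. The map $x\mapsto\xi$ given by $\xi_b:=x_b/\lambda_b$ is a label-preserving bijection from $P$ to $P_1\times\dots\times P_r$, and $P$ is bounded. Moreover,
\begin{equation}\label{eq:paths}
\Phi(x)=\sum_{b_1\to\dots\to b_l}\sigma_{b_1}W_{b_1b_2}\cdots W_{b_{l-1}b_l}\tau_{b_l}\prod_{i=1}^l g_{b_i}(\xi_{b_i}),
\end{equation}
where the sum is over all paths.
\end{lemma}

\begin{proof}
Suppose $\lambda_b\le0$ at some $x\in P$. Then $B_b^Tx_b\le0$, so the whole ray through $x_b$ lies in $P_b$. As $P_b$ is bounded, $x_b=0$. But then $\lambda_b\ge\sigma_b>0$, a contradiction. Hence $\xi_b$ is well defined, lies in $P_b$, and has the labels that $x$ has in block $b$.

Substituting $x_b=\lambda_b\xi_b$ in the definition of $\lambda_b$ gives
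\[
\lambda_b\,(1+\theta_bw_b^T\xi_b)=\sigma_b+\sum_{a\to b}W_{ab}\,\lambda_a\,w_a^T\xi_a .
\]
For any $\xi$ in the product, these equations can be solved in topological order. The solution is unique, positive, and continuous in $\xi$. Thus the map is a bijection, and $P$ is compact. The same equations give $z_b=g_b(\xi_b)\,(\sigma_b+\sum_{a\to b}W_{ab}z_a)$, and unfolding this recursion yields~\eqref{eq:paths}.\qed
\end{proof}

We call $\xi$ the \emph{state} of $x$. If all $P_b$ are simple, then so is $P$, and its vertices are the points whose state is a tuple of vertices. Suppose further that each $P_b$ comes from a bounded nondegenerate game $(A_b,B_b)$, and let $A$ be block diagonal with blocks $A_b$. Then the \emph{coupled game} $(A,B)$ is bounded and nondegenerate, and $(x,y)$ is complete if and only if $(\xi_b,y_b)$ is complete in $(A_b,B_b)$ for every $b$.

The next lemma is the core of the reduction. It uses no property of the blocks other than their number of vertices.

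\begin{lemma}\label{lem:encoding}
Fix a rational, bounded, simple polytope $P_0=\{\xi\ge0:B_0^T\xi\le\one\}$, integers $s,q,C\ge1$, and a set $\Sigma$ of at least $2^s$ nonzero vertices of $P_0$. Given a $(q,C)$-formula $\varphi$ on $v$ variables, one can compute in polynomial time a coupling $P$ of $r=\lceil v/s\rceil$ copies of $P_0$, with output $\Phi$, and a set $\T$ of positive integers such that:
\begin{enumerate}[(i)]
\item $\Phi(x)$ is a positive integer for every nonzero vertex $x$ of $P$;
\item $\varphi$ is satisfiable if and only if $\Phi(x)\in\T$ for some vertex $x$;
\item every vertex $x$ with $\Phi(x)\in\T$ has its state in $\Sigma^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the set of nonzero vertices of $P_0$. Fix a map $\alpha:V\to\{0,1\}^s$ with $\alpha(\Sigma)=\{0,1\}^s$. Fix a positive rational vector $w$ such that the numbers $h(\zeta):=1/(w^T\zeta)$, $\zeta\in V$, are distinct. Split the variables into $r$ blocks of $s$ variables each, adding unused variables if necessary. Through $\alpha$, every state in $V^r$ encodes an assignment.

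\smallskip\noindent\emph{The graph.}
Two distinct blocks are adjacent if some clause touches both. This graph has maximum degree at most $sCq$. We can therefore greedily find a map $\chi$ from the blocks to $[(sCq)^2+1]$ that takes different values on any two blocks at distance one or two. The \emph{shape} of a clause is obtained by renaming the $p$-th variable of each block $b$ to $(\chi(b),p)$. The \emph{color} $\kappa(b)$ of a block consists of $\chi(b)$ together with the set of shapes of the clauses that touch $b$. The number $D$ of possible colors is a constant, and we identify the colors with $1,\dots,D$. Direct each edge towards its end of larger color.

The neighbors of a block have distinct colors. Hence a path is determined by its first block and its set of colors. The blocks touched by a clause are pairwise adjacent, so in increasing order of color they form a path.

\smallskip\noindent\emph{Patterns.}
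A \emph{pattern} is a map $\pi$ from a nonempty set of colors to $V$. The set $\Pi$ of patterns has constant size. For a state $\xi\in(V\cup\{0\})^r$, let $N_\pi(\xi)$ be the number of paths whose set of colors is the domain of $\pi$, and on which every block $b$ has $\xi_b=\pi(\kappa(b))$. Then $0\le N_\pi(\xi)\le r$.

Call $\pi$ \emph{bad} if there is a clause $\Gamma$ such that the colors of its blocks form the domain of $\pi$, and $\Gamma$ is false when each of its blocks $b$ is assigned $\alpha(\pi(\kappa(b)))$. We claim that a state $\xi\in V^r$ encodes a satisfying assignment if and only if $N_\pi(\xi)=0$ for all bad $\pi$.

A false clause gives a path with a bad pattern, which proves one direction. For the other, let $b_1\to\dots\to b_l$ be a path counted by $N_\pi(\xi)$, where $\pi$ is bad because of the clause $\Gamma$. The block $b_1$ has the same color as a block of $\Gamma$. So some clause $\Gamma'$ of the same shape as $\Gamma$ touches $b_1$. Its blocks can be named $b_1',\dots,b_l'$ so that $\chi(b_i')=\chi(b_i)$ for all $i$, and then $b_1'=b_1$. If $b_i'=b_i$, then $b_{i+1}'$ and $b_{i+1}$ are neighbors of the same block with the same value of $\chi$, so they are equal. Thus $\Gamma'$ touches exactly $b_1,\dots,b_l$. Having the shape of $\Gamma$, it is false under the assignment encoded by $\xi$. This proves the claim.

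Call a vector $N\in\{0,\dots,r\}^\Pi$ \emph{good} if it vanishes on the bad patterns, and its entries on the one-color patterns with value in $\Sigma$ add up to $r$. For $N=N(\xi)$, this last sum counts the blocks with $\xi_b\in\Sigma$. Therefore
\begin{equation}\label{eq:good}
N(\xi)\text{ is good}\iff\xi\in\Sigma^r\text{ and $\xi$ encodes a satisfying assignment.}
\end{equation}

\noindent\emph{The weights.}
Put $w_b:=w$, $\sigma_b:=1$, $W_{ab}:=1$, $\tau_b:=\Delta$, and $\theta_b:=t_{\kappa(b)}$, where the positive integers $t_1,\dots,t_D$ and $\Delta$ are still to be chosen. The gain of block $b$ is $1/(t_{\kappa(b)}+h(\xi_b))$ if $\xi_b\in V$, and $0$ if $\xi_b=0$. By~\eqref{eq:paths}, a vertex $x$ with state $\xi$ has
\[
\Phi(x)=\Delta\sum_{\pi\in\Pi}N_\pi(\xi)\,f_\pi(t),\qquad\text{where }
f_\pi(t):=\prod_{j\in\operatorname{dom}\pi}\frac1{t_j+h(\pi(j))}.
\]
For each color $j$, the functions $1$ and $1/(t_j+h(\zeta))$, $\zeta\in V$, are linearly independent, because their poles are distinct. The $f_\pi$ are distinct products of such functions in separate variables, so they are linearly independent too. Hence for every nonzero $e\in\{-r,\dots,r\}^\Pi$,
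\[
\Big(\sum_\pi e_\pi f_\pi(t)\Big)\prod_{j\in[D]}\prod_{\zeta\in V}\big(t_j+h(\zeta)\big)
\]
is a nonzero polynomial of degree at most $|V|$ in each variable. The product of these polynomials over all $e$ has degree less than $R:=|V|(2r+1)^{|\Pi|}$ in each variable. It is therefore nonzero at some $t\in[R]^D$, and exhaustive search finds such a $t$ in polynomial time. For this $t$, the map $N\mapsto\sum_\pi N_\pi f_\pi(t)$ is injective on $\{0,\dots,r\}^\Pi$.

Let $\Delta$ be a common denominator of the numbers $f_\pi(t)$. This gives~(i). Let
\[
\T:=\Big\{\Delta\sum_\pi N_\pi f_\pi(t): N\text{ is good}\Big\},
\]
a set of polynomially many positive integers. By injectivity, $\Phi(x)\in\T$ if and only if $N(\xi)$ is good. Now (ii) and (iii) follow from~\eqref{eq:good}.\qed
\end{proof}

It remains to test the value of $\Phi$ inside the game. As in~\cite{CS}, we add a default equilibrium that is present whatever the outcome of the test.

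\begin{lemma}\label{lem:filter}
Let $(A,B)$ be a bounded nondegenerate $n_1\times n_2$ game. Let $\Phi$ be a linear function that is integral at the vertices of $P$ and positive at the equilibrium vertices. Let $T$ be a positive integer, and let $K_T$ be the number of equilibrium vertices with $\Phi(x)=T$. One can construct in polynomial time a bounded nondegenerate $(n_1+3)\times(n_2+3)$ game $(A',B')$ that has exactly $2K_T+1$ equilibria. From it one obtains, for each selection problem, a nondegenerate instance of the same dimensions whose answer is yes if and only if $K_T>0$.
\end{lemma}

\begin{proof}
Add rows with variables $u_0,u_1,u_2$ and columns with variables $u_0',u_1',u_2'$. Let $A'$ be block diagonal with blocks $A$ and the $3\times3$ identity matrix. Thus $Q'=Q\times[0,1]^3$, which is simple. Write $\Psi:=\Phi(x)-Tu_0$. Define $B'$ by letting $P'$ consist of the points $(x,u)$ with $x\in P$, $u\ge0$, and
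\[
u_0\le1,\qquad u_1+u_2\le1-3\Psi,\qquad u_1+u_2\le2+3\Psi .
\]
These three inequalities belong to the new columns $0$, $1$, and $2$. The last one is divided by $2$ to bring it to the standard form. Clearly $P'$ is bounded.

We check that $P'$ is simple. The point $(x,u_0)$ of $P\times[0,1]$ has at most $n_1+1$ labels. If it has that many, then it is a vertex and $\Psi$ is an integer. The other four labels belong to the rows and columns $1$ and $2$. They cannot all be present, as $(1-3\Psi)+(2+3\Psi)\ne0$. If three are present, then $1-3\Psi$ and $2+3\Psi$ are equal or one of them is zero, so $\Psi$ is not an integer. In all cases there are at most $n_1+3$ labels.

Now consider a complete pair of $(A',B')$. Its part $(x,y)$ is complete in $(A,B)$. For the new labels, completeness says that $u_i>0$ implies $u_i'=1$, and that $u_i'>0$ implies that column $i$ is tight. So $(u_0,u_0')$ is $(0,0)$ or $(1,1)$, and $\Psi$ is an integer. Since $u_1+u_2\ge0$, the last two inequalities force $\Psi=0$. This leaves two options: either $u_0=0$ and $(x,y)=(0,0)$, or $u_0=1$ and $(x,y)$ is an equilibrium with $\Phi(x)=T$. Moreover, column $2$ is not tight, so $u_2'=u_2=0$, and $(u_1,u_1')$ is $(0,0)$ or $(1,1)$. Conversely, each of these $2(K_T+1)$ combinations is a complete pair. Discarding the zero pair leaves $2K_T+1$ equilibria.

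This settles problem~(a). If $K_T=0$, the only equilibrium is the pure one on the new row $1$ and the new column $1$. If $K_T>0$, some equilibrium has $u_0>0$ and $u_1=u_1'=0$. This settles (b) with row $0$, and (c) with row $1$. For (d), subtract $2$ from the new column $1$ of $A'$ and from the new row $1$ of $B'$. No best response changes. The pure equilibrium now pays $-1$ to both players, while equilibria with $u_1=u_1'=0$ keep their positive payoffs. So the threshold $0$ works.\qed
\end{proof}

We can now prove Theorem~\ref{thm:main}. Suppose a selection problem can be solved in nondegenerate games in $O^*(\beta^n)$ time, where $1<\beta<\nu$. By the definition of $\nu$, there is $m$ such that $s:=\lfloor\log_2E(m)\rfloor$ satisfies $\beta^m<2^s$. Write $\beta^{m/s}=2^{1-\eta}$ with $\eta>0$. Fix a bounded nondegenerate $m\times m$ game with $E(m)$ equilibria. Let $P_0$ be its first polytope, and $\Sigma$ its set of equilibrium vertices.

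Given a $(q,C)$-formula $\varphi$, apply Lemma~\ref{lem:encoding} and form the coupled game. By part~(iii), every vertex with $\Phi(x)\in\T$ is an equilibrium vertex of this game. So by part~(ii), $\varphi$ is satisfiable if and only if $K_T>0$ for some $T\in\T$. By part~(i), Lemma~\ref{lem:filter} applies, and turns each of these polynomially many tests into an instance of the selection problem with
\[
n=m\lceil v/s\rceil+3
\]
strategies per player. The total time is $O^*(\beta^{mv/s})=O^*(2^{(1-\eta)v})$. Since $\eta$ does not depend on $q$ or $C$, Lemma~\ref{lem:seth} contradicts SETH. The last sentence of the theorem follows from Theorem~\ref{thm:count}.

\begin{remark}
For fixed $\beta$, $q$, and $C$, the payoffs in these games have $O(\log n)$ bits. After the three new rows and columns are deleted, every row and column has a constant number of nonzero entries. So the hard games are only three strategies away from the sparse games of~\cite{HHKW}.
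\end{remark}

\subsection{A Faster Algorithm if Equilibria Are Few}

We turn to Theorem~\ref{thm:converse}. The idea is to avoid visiting every vertex of $P$. We sample enough vertices to come close to each equilibrium, and discard by linear programming the samples that are far from complete. If $\nu<\mu$, few samples survive, and we can afford to search around each of them. The sampling step follows the probabilistic approach to the Upper Bound Theorem~\cite{Cla,WW}.

Fix a bounded nondegenerate $n\times n$ game and an integer $d$ with $1\le d\le n$. Put $\Lambda:=\sum_{i\le d}\binom{2n}{i}$. Call a vertex $x$ of $P$ \emph{promising} if for some $y\in Q$ at most $d$ labels lie outside $L(x)\cup L(y)$.

\begin{lemma}\label{lem:promising}
There are at most $\Lambda^2\nu^n$ promising vertices.
\end{lemma}

\begin{proof}
We may take $y$ to be a vertex, since this only adds labels. Both $x$ and $y$ then have $n$ labels. Hence the set $I$ of labels that neither has, and the set $J$ of labels that both have, are of equal size, at most $d$. There are at most $\Lambda^2$ choices of $(I,J)$. Fix one that occurs, and rename the labels of $Q$ by exchanging $I$ with $J$. All vertex pairs with this $(I,J)$ become complete.

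Take one such pair $(x_0,y_0)$. Use the slacks of the $n$ inequalities tight at $x_0$ as coordinates for $P$, and do the same for $y_0$ and $Q$. The remaining inequalities are strict at the new origin, so they can be scaled to have right-hand side $1$. The result is the pair of polytopes of a bounded nondegenerate $n\times n$ game with rows $L(x_0)$; this change of coordinates is from~\cite{vS}. By~\eqref{eq:fekete} it has at most $\nu^n$ complete pairs.\qed
\end{proof}

Order the vertices of $P$ lexicographically; this order is induced by a linear function. At a vertex $x$, dropping a label leads along an edge to a neighboring vertex. Let $L^-(x)$ and $L^+(x)$ be the labels for which the neighbor is smaller and larger, respectively. For a set $U$ of labels, let $P_U$ be the face of points that have all labels in $U$. Then $x$ is the smallest vertex of $P_U$ if and only if $L^-(x)\subseteq U\subseteq L(x)$. It is the largest if and only if $L^+(x)\subseteq U\subseteq L(x)$. Both extreme vertices can be found in polynomial time.

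Arrange the $2n$ labels in a cycle, and call each of the $2n$ intervals of length $d$ a \emph{window}. For a window $X$ we consider two random experiments, which return nothing if $P_U$ is empty.
\begin{enumerate}
\item Put each label outside $X$ into $U$ independently with probability $1/3$, and return the smallest vertex of $P_U$.
\item Put each label into $U$ independently with probability $1/3$, and return the largest vertex of $P_U$.
\end{enumerate}

\begin{lemma}\label{lem:sampling}
For every vertex $x^*$ of $P$ there are a window $X$ and a vertex $x$ with $L(x^*)\subseteq L(x)\cup X$, such that one of the two experiments returns $x$ with probability at least $\mu^{-n}e^{d/11}$.
\end{lemma}

\begin{proof}
Since $x^*$ has half of the labels, some window has $|X\cap L(x^*)|\le d/2$. Let $x$ be the smallest vertex of $P_{L(x^*)\setminus X}$. Then $L(x^*)\subseteq L(x)\cup X$, and $L^-(x)$ is disjoint from $X$. As $x$ and $x^*$ both have $n$ labels, $|X\cap L(x)|\le d/2$. So at most $n-d/2$ labels lie outside $L(x)\cup X$.

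Note that $3^{-n/2}(2/3)^n=\mu^{-n}$. If $|L^-(x)|\le n/2+d/10$, the first experiment returns $x$ with probability at least
\[
3^{-n/2-d/10}\,(2/3)^{n-d/2}=\mu^{-n}\big(3^{-1/10}\sqrt{3/2}\big)^d\ge\mu^{-n}e^{d/11}.
\]
Otherwise $|L^+(x)|<n/2-d/10$, and the second experiment returns $x$ with probability at least $\mu^{-n}3^{d/10}\ge\mu^{-n}e^{d/11}$.\qed
\end{proof}

The algorithm runs both experiments $\lceil3n\mu^ne^{-d/11}\rceil$ times for each window $X$. For each returned vertex $x$, it tests by linear programming whether some $y\in Q$ has all labels outside $L(x)\cup X$. If so, it stores $x$, without duplicates. Then, for each stored $x$, it tries the at most $\Lambda^2$ sets obtained from $L(x)$ by exchanging up to $d$ labels. It reports an equilibrium whenever the set belongs to a vertex of $P$ and its complement to a vertex of $Q$.

Let $(x^*,y^*)$ be an equilibrium. The vertex $x$ of Lemma~\ref{lem:sampling} is sampled for its window $X$ except with probability at most $e^{-3n}$. It passes the test with $y=y^*$, and the search around it finds $x^*$. There are fewer than $e^n$ equilibria, so all are found with probability at least $1-e^{-2n}$. Every stored vertex is promising, so by Lemma~\ref{lem:promising} the running time is
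\[
O^*\big(\mu^ne^{-d/11}+\Lambda^4\nu^n\big).
\]
Take $d=\lceil\delta n\rceil$ for a constant $0<\delta<1/2$. Then $\Lambda=O^*(2^{2H(\delta/2)n})$, where $H$ is the binary entropy function. If $\nu<\mu$, we can choose $\delta$ so that $2^{8H(\delta/2)}\nu<\mu$, and both terms have a base below $\mu$. If instead $\nu=\mu$, Theorem~\ref{thm:main} excludes every base below $\mu$ under SETH. This proves Theorem~\ref{thm:converse}.

\section{Symmetric Games}\label{sec:sym}

For Theorem~\ref{thm:symmetric} we use the well-known correspondence between symmetric equilibria and games in which one player has the identity matrix~\cite{MT}. Let $1<\beta<2$, and choose $m$ with $\beta^m<2^{m-1}$. As the block, take the $m\times m$ game in which both matrices are the identity. Its polytope $P_0$ is a cube, and all $2^m-1$ nonzero vertices are equilibrium vertices. So we can run the reduction of Section~\ref{sec:nondeg} with $s=m-1$.

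Each resulting game $(A',B')$ has $n=m\lceil v/s\rceil+3$ strategies per player, and $A'$ is the identity. Consider the points $z\in P'$ such that
\begin{equation}\label{eq:comp}
z_i>0\ \Longrightarrow\ (B'^Tz)_i=1\qquad\text{for all }i.
\end{equation}
These are exactly the first components of the complete pairs of $(A',B')$. Indeed, in a complete pair $(z,y)$, $z_i>0$ forces $y_i=1$, and then column $i$ is tight. Conversely, \eqref{eq:comp} makes $(z,y)$ complete when $y$ is the indicator vector of the support of $z$.

By Lemma~\ref{lem:labels}, the nonzero solutions of~\eqref{eq:comp} are also the symmetric equilibria of the symmetric game $(B'^T,B')$. That game therefore has exactly $2K_T+1$ symmetric equilibria. Next, substitute $u_0=1$ in $P'$ and in~\eqref{eq:comp}, and drop the conditions belonging to this coordinate, which now hold. What remains is an LCP of order $n-1$. By the proof of Lemma~\ref{lem:filter}, it is solvable if and only if $K_T>0$.

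An $O^*(\beta^n)$ algorithm for either problem would thus decide $(q,C)$-formulas in $O^*(\beta^{mv/(m-1)})$ time. By Lemma~\ref{lem:seth} this contradicts SETH, which proves the lower bounds of Theorem~\ref{thm:symmetric}.

\section{Degenerate Games}\label{sec:deg}

To prove Theorem~\ref{thm:degenerate} we let all vertices of the block encode assignments. Let $1<\beta<\mu$. Choose $m$ and $s$ such that $\beta^m<2^s$ and the dual cyclic $m$-polytope with $2m$ facets has more than $2^s$ vertices. Using the slacks at one vertex as coordinates, write this polytope as $P_0=\{\xi\ge0:B_0^T\xi\le\one\}$ with an $m\times m$ matrix $B_0$. Apply Lemma~\ref{lem:encoding} with $\Sigma$ the set of all nonzero vertices. For $T\in\T$, let $B'$ be the square matrix of order $n=rm+1$ whose polytope is
\[
P':=\{(x,u): x\in P,\ u\ge0,\ \Phi(x)/T+u\le1\}.
\]
Since $P$ is simple, a point of $P'$ has more than $n$ labels if and only if $x$ is a vertex of $P$, $u=0$, and $\Phi(x)=T$. Hence $\varphi$ is satisfiable if and only if $P'$ fails to be simple for some $T\in\T$.

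For problem~(i), give the row player the identity matrix. The second polytope is then a cube, so the game is degenerate if and only if $P'$ is not simple.

For problem~(ii), give the row player the all-ones matrix. A pair of mixed strategies is then an equilibrium if and only if every column played is a best response. So for some $k\in[n]$ there is an equilibrium with at most $k$ rows and more than $k$ columns if and only if some mixed strategy of the row player has more pure best responses than the size of its support. This again says that $P'$ is not simple.

In both cases, polynomially many calls to an $O^*(\beta^n)$ algorithm decide $\varphi$ in $O^*(\beta^{mv/s})$ time. Lemma~\ref{lem:seth} gives the lower bounds of Theorem~\ref{thm:degenerate}.

\section{Unbalanced Games}\label{sec:unb}

For Theorem~\ref{thm:unbalanced} the blocks must be few and large, so Lemma~\ref{lem:encoding} does not apply. In return, a block with two rows lets us prescribe the gains.

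\begin{lemma}\label{lem:polygon}
Let $K\ge3$ be odd, and let $0<\gamma_1<\dots<\gamma_K$ be integers. One can construct in polynomial time a bounded nondegenerate $2\times K$ game with exactly $K$ equilibrium vertices, whose first coordinates are $\gamma_1,\dots,\gamma_K$. All other vertices of its first polytope have first coordinate $0$.
\end{lemma}

We check the clauses by Chinese remaindering, as Williams~\cite{Wil} and Chen~\cite{Chen} did for orthogonal vectors. Let $\varphi$ be a $(q,C)$-formula on $v$ variables. Split the variables greedily into $D:=qC+1$ classes, so that no clause contains two variables of one class. Cut each class into blocks of at most $s:=\lceil\sqrt v\rceil$ variables, using $r\le\sqrt v+D$ blocks in total. Draw an arc $a\to b$ whenever the class of $a$ precedes the class of $b$. The blocks of each clause then form a path, and every path has at most $D$ blocks.

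Each block is touched by at most $Cs$ clauses. We can therefore split the clauses into groups $1,\dots,h$, where $h\le qCs$, so that the clauses of a group touch pairwise disjoint sets of blocks. Let $p_0,\dots,p_h$ be the first $h+1$ primes larger than $r$. Their product is $M=2^{O(\sqrt v\log v)}$. Choose $\sigma_b,\tau_b,W_{ab}\in[M]$ with the following residues.
\begin{itemize}
\item Modulo $p_0$, all $\sigma_b$ and $\tau_b$ are $1$, and all $W_{ab}$ are $0$.
\item Modulo $p_i$ for $i\ge1$, we have $\sigma_b\equiv1$ if the path of a clause of group $i$ starts at $b$, $\tau_b\equiv1$ if such a path ends at $b$, and $W_{ab}\equiv1$ if such a path uses the arc $a\to b$. All other residues are $0$.
\end{itemize}
Put $K:=2^s+1$. For each block $b$, list assignments $\alpha_1,\dots,\alpha_K$ of its variables so that each assignment occurs at least once. Choose integers $\gamma_j\in((j-1)M,jM]$ with $\gamma_j\equiv1\pmod{p_0}$ as follows. Modulo $p_i$ for $i\ge1$, let $\gamma_j\equiv1$ if a clause of group $i$ touches $b$ and $\alpha_j$ makes none of its literals true, and let $\gamma_j\equiv0$ otherwise. Give block $b$ the game of Lemma~\ref{lem:polygon} for these numbers, with $w_b:=(1,0)^T$ and $\theta_b:=0$. Its $j$-th equilibrium vertex has gain $\gamma_j$ and encodes $\alpha_j$.

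Form the coupled game. By~\eqref{eq:paths}, $\Phi$ is integral at all vertices and positive at the equilibrium vertices. Its values at the vertices are at most
\[
T_{\max}:=(r+1)^DM^{D+1}(KM)^D=2^{O(\sqrt v\log v)}.
\]
Let $x$ be an equilibrium vertex with state $\xi$. Modulo $p_0$, only paths with one block contribute to~\eqref{eq:paths}, so $\Phi(x)$ is congruent to the number of blocks with $\xi_b\ne0$. If this number is $r$, then $\xi$ encodes an assignment. Modulo $p_i$ for $i\ge1$, only the paths of the clauses of group $i$ contribute, because these paths are disjoint. So $\Phi(x)$ is then congruent to the number of false clauses in group $i$. All these counts are at most $r$, and hence smaller than the primes. It follows that $\varphi$ is satisfiable if and only if some equilibrium vertex has
\[
\Phi(x)\equiv r\pmod{p_0}\qquad\text{and}\qquad\Phi(x)\equiv0\pmod{p_i}\quad\text{for }i=1,\dots,h.
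\]

Apply Lemma~\ref{lem:filter} to every $T\in[T_{\max}]$ with these residues. This produces $2^{o(v)}$ nondegenerate instances, each of length $2^{O(\sqrt v)}$, with
\[
k=2r+3\le2\sqrt v+O(1)\qquad\text{and}\qquad n=rK+3=2^{\sqrt v+O(\log v)}.
\]
For $0<\varepsilon<1/2$, an $O^*(n^{(1/2-\varepsilon)k})$ algorithm would solve all of them in time $2^{(1-2\varepsilon)v+o(v)}$. By Lemma~\ref{lem:seth} this contradicts SETH, and the lower bound of Theorem~\ref{thm:unbalanced} follows.

\appendix

\section{Omitted proofs}

\subsection{Upper bounds in Theorems~\ref{thm:enum}, \ref{thm:symmetric}, \ref{thm:degenerate}, and~\ref{thm:unbalanced}}

Make the game bounded. To list the vertices of $P$, perturb its right-hand side lexicographically and traverse the graph of the resulting simple polytope~\cite{AF,ARSS}. By the Upper Bound Theorem, this takes $O^*(\mu^n)$ time for an $n\times n$ game and $O^*(n^{k/2})$ time for a $k\times n$ game with $k\le n$. Counting the labels of the vertices of $P$ and $Q$ decides degeneracy.

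For a nonzero vertex $x$, let $Q(x)$ be the face of points $y\in Q$ such that $(x,y)$ is complete. In a nondegenerate game, the nonempty faces $Q(x)$ give the list of equilibria. In general, let $(x,y)$ be any equilibrium. Every vertex $x'$ of the smallest face containing $x$ has all labels of $x$, so $(x',y)$ is an equilibrium too. Hence the equilibrium is unique if and only if exactly one $Q(x)$ is nonempty and this face is a single point.

Each such $x'$ has its support inside that of $x$. If $x_i>0$, then one of them has $x_i'>0$. Also, one of them has $\one^Tx'\le\one^Tx$, and the equilibrium payoffs of the row and the column player are $1/\one^Ty$ and $1/\one^Tx$. So for problems (b)--(d), and for Theorem~\ref{thm:degenerate}(ii), it suffices to consider vertices $x$. For each of them, linear programming over $Q(x)$ finds the smallest value of $\one^Ty$ and the largest support of $y$.

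For Theorem~\ref{thm:symmetric}, choose for each $i$ whether $z_i$ or the $i$-th slack is zero. Each of the $2^n$ choices defines a polyhedron of solutions. Linear programming decides whether it is empty, and whether it is a single point.

\subsection{Section~\ref{sec:unb}}

\begin{proof}[Lemma~\ref{lem:polygon}]
Put $\gamma_0:=0$ and $\xi^j:=(\gamma_j,\gamma_K^2-\gamma_j^2)$ for $j=0,\dots,K$. Let column $j\in[K]$ of $B$ be given by the inequality
\[
(\gamma_{j-1}+\gamma_j)\,\xi_1+\xi_2\le\gamma_K^2+\gamma_{j-1}\gamma_j ,
\]
scaled to have right-hand side $1$. It is tight on the chord from $\xi^{j-1}$ to $\xi^j$ of a strictly concave parabola. So the first polytope is a simple polygon with vertices $0,\xi^0,\dots,\xi^K$. Let row $1$ of $A$ be the indicator vector of the odd columns, and row $2$ that of the even columns. The second polytope is a product of two simplices, and is therefore simple.

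For $1\le j<K$, the labels of $\xi^j$ are the columns $j$ and $j+1$. The sum of the $j$-th and $(j+1)$-th unit vectors has all other labels. The labels of $\xi^K$ are row $2$ and column $K$. Since $K$ is odd, the $K$-th unit vector has all other labels. Finally, the labels of $\xi^0$ are row $1$ and column $1$. A point completing it would be supported on column $1$ and have the label of row $2$, which is impossible. So the equilibrium vertices are exactly $\xi^1,\dots,\xi^K$.\qed
\end{proof}

\end{document}
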